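# Asymptotic Exactness of the Generalized Gross-Pitaevskii Equation for Trapped 2D Bosons with Attractive Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized Gross-Pitaevskii equation (GPE) describes two-dimensional (2D) attractive bosons through a coupling that depends logarithmically on the density. It was introduced as an ansatz and tested numerically. We prove that, for large particle numbers, it gives the ground-state energy of the harmonically trapped many-body problem uniformly in the interaction strength. Its single parameter is fixed by the binding energy of the free droplet. The result covers the crossover from gas to droplet, where the mean-field energy vanishes, and gives the energy there in closed form. We then treat quenches and ramps within the crossover. As long as the cloud is smaller than the free droplet, the many-body density remains a Townes soliton whose radius obeys a nonlinear oscillator equation.

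---

In two dimensions, $N$ bosons with zero-range attraction form a droplet whose binding energy $B_N$ grows exponentially with $N$ [1,2]. The droplet has the shape of the Townes soliton, and its size is set by the quantum breaking of scale invariance. Petrov derived the effective potential for this size from Bogoliubov theory [3]. Confinement produces a transition between a gas and the droplet [4,5]. Suchorowski *et al.* proposed a generalized GPE for the whole range of interactions [6], which has since been applied to vortices [7].

Much less has been proved. Frank and Seiringer recently determined $\ln B_N$ in free space up to $o(N)$ [8]; see also Ref. [9]. Derivations of the ordinary GPE for finite-range potentials keep the coupling below its critical value [10] or let it approach that value slowly [11]. These results do not resolve the crossover, which has a width of order one in $\ln B_2$ and an energy of order $\sqrt N\,\omega$. Here, we derive its energy and breathing dynamics from the many-body Hamiltonian. The proofs are in the End Matter and the Supplemental Material (SM).

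*Framework: Hamiltonian.* We set $\hbar=m=1$. Let $H$ be the free-space Hamiltonian of $N$ bosons with zero-range interactions and dimer energy $-B_2$ [12,13]. Its ground-state energy is $-B_N$, and $B_N/B_2$ depends only on $N$. The ground-state energy of $H+\frac12\omega^2\sum_i\mathbf x_i^2$ is $E_N$.

For a normalized state $\Psi$, we write $I[\Psi]=N^{-1}\langle\sum_i\mathbf x_i^2\rangle$. The quadratic form $q_\tau$ of $H$ has a domain independent of $\tau=\ln B_2$, and it obeys [12]

$$q_\tau=q_0-\tau\,\mathcal C,\qquad q_\tau[\Psi_R]=R^{-2}q_{\tau+2\ln R}[\Psi].\tag{1}$$

Here $\mathcal C\ge0$ is the contact and $\Psi_R$ is $\Psi$ dilated by $R$. Optimizing $q_{\tau+\Delta}\ge-B_Ne^{\Delta}$ over $\Delta$ gives

$$q_\tau[\Psi]\ge\mathcal C[\Psi]\ln\frac{\mathcal C[\Psi]}{eB_N}.\tag{2}$$

*Framework: Coupling constant.* Let $f>0$ be the decaying solution of $f''+f'/r-f+f^3=0$, and define

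$$\gamma_c=\pi\!\int_0^\infty\! rf^2dr\simeq5.85,\qquad t_c=\frac{4\pi}{\gamma_c}\simeq2.148,\qquad\sigma=\frac18\!\int_0^\infty\! r^3f^2dr\simeq0.276 .$$

We denote by $Q_{\ell,\mathbf z}$ the normalized soliton with root-mean-square radius $\ell$ and center $\mathbf z$. We omit $\mathbf z=0$ and $\ell=1$. Then $\int Q_\ell^4=\kappa/\ell^2$ with $\kappa=8\pi\sigma/\gamma_c^2$.

Let $E_N^{\rm GP}$ be the infimum, over $\|\psi\|_2=1$, of

$$N\!\int\!\Big[\tfrac12|\nabla\psi|^2+\tfrac12\omega^2\mathbf x^2|\psi|^2+\tfrac N2g(|\psi|^2)|\psi|^4\Big],\qquad g(n)=-\frac{4\pi}{\ln(e+\alpha n/B_2)}.\tag{3}$$

This is the functional of Ref. [6], except for the constant $e$. Without it, $g$ has a pole at $\alpha n=B_2$ and the functional is unbounded below. We choose

$$\ln\alpha=\ln\sigma-1-\frac1\kappa\int Q^4\ln Q^2+t_cN-\ln\frac{B_N}{B_2}.\tag{4}$$

As in Ref. [6], the free droplet is the only input. The integral in Eq. (4) replaces the fitted effective density used there.

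*Benchmark: Ground-state energy.* The position in the crossover is measured by the Lambert variable $y>0$,

$$ye^y=\sigma N\omega^2/B_N^2 .\tag{5}$$

**Theorem 1.** *As $N\to\infty$,*

$$\sup_{B_2,\,\omega>0}\ \frac{|E_N-E_N^{\rm GP}|}{|E_N|+\sqrt N\,\omega}\to0 .\tag{6}$$

*Whenever $y=o(N)$, both energies equal*

$$\omega\sqrt{\sigma N}\,\Big[y^{1/2}-y^{-1/2}+o\big(y^{1/2}+y^{-1/2}\big)\Big].\tag{7}$$

For $y\to0$, Eq. (7) reduces to $-B_N$. For $y$ of order $N$, the ordinary GPE takes over. In between, one curve describes all large systems.

The energy changes sign at $y=1$, that is, at $B_N\simeq\omega\sqrt{\sigma N/e}$. Petrov's estimate $\ln(B_N/B_2)\simeq t_cN-1.91$ [3] places this point at $\ln(B_2/\omega)/N\simeq-2.09$ for $N=50$. The numerical value in Ref. [6] is about $-2.1$.

*Discussion: Origin of the crossover law.* The leading term of Eq. (7) is the minimum of

$$U(R)=\frac{\sigma(v-1)}{R^2}+\frac N2\omega^2R^2,\qquad v=\ln\frac{\sigma}{B_NR^2},\tag{8}$$

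attained at $v=y/2$, or $R^2=\omega^{-1}\sqrt{\sigma y/N}$. The first term of $U$ is Petrov's potential [3]. Our task is to control the error, although $U$ is smaller than the mean-field kinetic energy by a factor of order $N$.

The lower bound follows by interpolating, with Eq. (1), between the free droplet and a subcritical gas. The upper bound is harder, because about $\sqrt N$ evaporated atoms would already change the trap energy at leading order. We exclude them with an operator inequality whose error is $N^{1/3}\ln^3N\ll\sqrt N$.

*Discussion: Breathing and quench dynamics.* The potential (8) suggests the equation of motion

$$\ddot R+\omega^2R=\frac{2\sigma}{NR^3}\ln\frac{\sigma}{B_NR^2}.\tag{9}$$

It holds for the many-body evolution, also when $\omega$ and $B_2$ depend on time.

**Theorem 2.** *Let $N\omega^2$ and $B_N$ be fixed, piecewise $C^1$ functions of $t/\sqrt N$ on a bounded interval. They may jump, and they are bounded away from zero. Start the system in a ground state for the initial parameters. Let $R(t)$ solve Eq. (9), starting at rest from the minimum of $U$, and assume $\sup_tB_NR^2<\sigma$. Then, as $N\to\infty$ and uniformly in time,*

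$$I[\Psi(t)]-R^2\to0,\qquad\mathcal C[\Psi(t)]-\sigma/R^2\to0,$$

*and the empirical density $N^{-1}\sum_i\delta_{\mathbf x_i}$ converges weakly, in probability, to $Q_{R(t)}^2$.*

Constant parameters give the size, contact and density of the ground state. Small oscillations of Eq. (9) have the frequency

$$\Omega=2\omega\sqrt{1+1/y}.\tag{10}$$

This interpolates between the scale-invariant value $2\omega$ [14] and the droplet value $3.80\,B_N/\sqrt N$ [3]. At the zero of the energy, $\Omega=2\sqrt2\,\omega$.

*Summary:* The generalized GPE, calibrated on the free droplet, gives the trapped ground-state energy for all interaction strengths as $N\to\infty$. In the crossover, the energy, size and breathing frequency are elementary functions of $y$.

*Outlook: Open regimes.* Our theorems take $B_N$ as an input and do not determine Petrov's constant. At a fixed subcritical coupling, Eq. (6) controls only the leading order. Vortices, quenches from the ideal gas, and motion beyond the free-droplet radius are not covered.

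# End Matter

## Energy of the many-body problem

Below, $C$ and $c$ are positive constants independent of $N$. Let $\tau_1$ be the value of $\tau$ for which $B_N=\sigma$. Let $e(\gamma)$ be the minimum of $\frac12\int(|\nabla\phi|^2+\mathbf x^2\phi^2-\gamma\phi^4)$ over $\|\phi\|_2=1$. Guo and Seiringer proved that $e(\gamma)^2/(\gamma_c-\gamma)\to\kappa$ as $\gamma\uparrow\gamma_c$ [15]. The SM proves two further facts.

**Proposition 1.** *(a) For large $N$, $-30\ln N\le\ln(B_N/B_2)-t_cN\le CN^{1/3}\ln^3N$.*

*(b) If $\omega$ is fixed and $4\pi N/\ln(1/B_2)\to\gamma\in[0,\gamma_c)$ with $B_2<1$, then $E_N/N\to\omega e(\gamma)$.*

**Proposition 2.** *There are normalized states $\Phi_N$ with $q_{\tau_1}[\Phi_N]\to-\sigma$, $\mathcal C[\Phi_N]\to\sigma$ and $\limsup I[\Phi_N]\le1$.*

We first prove Eq. (7) for $E_N$, assuming $y=o(N)$. Two properties of $U$ are needed. First, Eq. (5) gives

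$$\min U+B_N\le\omega\sqrt{\sigma Ny}=o(N\omega).\tag{11}$$

Second, suppose the three terms of $U$ are multiplied by factors $1+O(\delta)$. Up to an overall factor, this changes $B_N$ and $\omega$, and hence $y$, by a relative amount $O(\delta)$. The minimum therefore changes by $O(\delta)\,\omega\sqrt N(y^{1/2}+y^{-1/2})$.

For the upper bound, use units with $B_N=\sigma$ and dilate $\Phi_N$ by $R$. By Eq. (1), its energy is

$$R^{-2}\big(q_{\tau_1}[\Phi_N]+v\,\mathcal C[\Phi_N]\big)+\tfrac N2\omega^2R^2I[\Phi_N].$$

Proposition 2 gives the upper half of Eq. (7).

For the lower bound, take any state with $I=R^2$ and dilate it to $I=1$. Its free energy becomes $R^{-2}q_{\tau_1-v}$, and $q_{\tau_1-v}$ is affine and nondecreasing in $v$. At $v=0$, this form is at least $-\sigma$.

At $v=\eta N$, with $\eta$ small and fixed, the coupling tends to $\gamma=4\pi/(t_c+\eta)$. Proposition 1(b) with trap frequency $e(\gamma)$ gives $q_{\tau_1-\eta N}\ge\frac12Ne(\gamma)^2-o(N)$. Moreover, $e(\gamma)^2/2\sim\sigma\eta$ as $\eta\to0$. Interpolating, we find that for each $\delta>0$ there is an $\eta>0$ such that, for large $N$,

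$$q_{\tau_1-v}\ge\sigma\big[(1-\delta)\min(v,\eta N)-1\big],\qquad v\ge0 .$$

States with $v>\eta N$ thus have total energy at least $c\sqrt\eta\,N\omega$, and by Eq. (11) they do not compete. States with $v<0$ have energy at least $-B_N+\frac N2\omega^2R^2$, which exceeds $U$ at $v=0$. For all other states, the energy is bounded below by $U$ with one coefficient multiplied by $1-\delta$. This proves Eq. (7) for $E_N$.

## Parameter $\alpha$

We now prove Eq. (7) for $E^{\rm GP}_N$. For a normalized $\phi\ge0$, define $T$, $D$ and $\ell$ by

$$T[\phi]=\tfrac12\|\nabla\phi\|_2^2,\qquad D[\phi]=T[\phi]-\tfrac{\gamma_c}2\!\int\!\phi^4\ge0,\qquad\int\!\phi^4=\frac\kappa{\ell^2}.$$

Take $\psi\ge0$ with length $\ell$, let $\phi$ be its dilation to unit length, and put $v=\ln(\sigma/B_N\ell^2)$. Fix a small $\delta>0$. If $v\le-\delta N$, the interaction energy is $O(N^2/\ell^2)=o(B_N)$, so the total energy is at least $N\omega-o(B_N)$.

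Otherwise, Eq. (4) gives

$$t:=\ln\frac{\alpha}{B_2\ell^2}=t_cN+v-1-\frac1\kappa\int Q^4\ln Q^2\ge N .$$

The region $\phi^2<e^{-t/2}$ contributes an exponentially small amount. Elsewhere, we expand $g$ to first order in $t^{-1}\ln\phi^2$. The remainder is controlled by $\int\phi^6\le C(1+D[\phi])$. With $\nu=t_cN/t$, the functional (3) without the trap equals $\ell^{-2}$ times

$$ND[\phi]+\sigma\nu(t-t_cN)+\frac{\sigma\nu^2}\kappa\int\phi^4\ln\phi^2+O\Big(\frac{1+D[\phi]}N\Big).$$

By the stability bound (S1), replacing $\phi$ by $Q$ in the integral costs $O(D^{1/2}+D)$. The expression becomes

$$(1+o(1))ND[\phi]+\sigma\nu(v-1)+o(1+\nu|v|).\tag{12}$$

The last two terms, divided by $\ell^2$, are at least $-B_N(1+o(1))$. If $D[\phi]\ge\delta$ or $v\ge\delta N$, a fixed fraction of $NT[\psi]$ remains in addition. The uncertainty principle then bounds the total energy below by $c_\delta N\omega-B_N(1+o(1))$. By Eq. (11), none of these functions compete.

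For the remaining ones, $\nu=1+O(\delta)$. Equation (S1) also gives $\int\mathbf x^2\psi^2\ge(1-\delta')\ell^2$, where $\delta'\to0$ as $\delta\to0$. Their energy is therefore bounded below by $U(\ell)$, up to small relative changes of its terms. The choice $\psi=Q_R$ gives the matching upper bound.

To obtain Eq. (6), it suffices to consider sequences with $\omega=1$ and $y/N\to\xi\in[0,\infty]$. We have just treated $\xi=0$. For $\xi>0$, Eq. (5) and Proposition 1 give $E_N/N\to e(\gamma)$ with $\gamma=4\pi/(t_c+\xi/2)$.

In this case $\ln\alpha=o(N)$, so $N|g(n)|\to\gamma$ for each $n>0$. Also, $N|g(n)|\le\gamma+o(1)$ uniformly for $n\ge e^{-\sqrt N}$, and lower densities contribute negligibly. Hence $E_N^{\rm GP}/N\to e(\gamma)$ as well. This completes the proof of Theorem 1.

## Breathing dynamics

The trapped forms have a common domain and are piecewise $C^1$ in time, so the propagator exists and the usual energy identity holds [16]. We use the scaling transformation [14,17]

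$$\Psi(X,t)=R^{-N}e^{i\dot R|X|^2/2R}\,\tilde\Psi(X/R,t),\qquad X=(\mathbf x_1,\dots,\mathbf x_N).$$

By Eqs. (1) and (9), $\tilde\Psi$ evolves with $R^{-2}[q_{\tau_1}+v(\mathcal C+\sigma I)]$. Here $v(t)=\ln(\sigma/B_NR^2)$ stays in a compact subset of $(0,\infty)$. Subtracting a constant, we define

$$\mathcal K_v=q_{\tau_1}+\sigma+v\mathcal P,\qquad\mathcal P=\mathcal C+\sigma I-2\sigma .$$

We have $\mathcal K_0\ge0$. For every $v>0$, the associated potential (8) has its minimum at $R=1$, and Theorem 1 gives $\inf\mathcal K_v=o(1)$, locally uniformly in $v$. Since $\mathcal K_v\pm v\mathcal P$ equals $\mathcal K_{2v}$ or $\mathcal K_0$,

$$|\langle\mathcal P\rangle|\le\big(\langle\mathcal K_v\rangle+o(1)\big)/v .$$

Along the evolution, $d\langle\mathcal K_v\rangle=\langle\mathcal P\rangle\,dv$, including at jumps. Initially $\langle\mathcal K_v\rangle=o(1)$, and the total variation of $v$ is independent of $N$. Gronwall's lemma gives $\langle\mathcal K_v\rangle=o(1)$ at all times.

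Thus $\tilde\Psi$ is an approximate ground state. Change the coefficient of $I$ by $\pm\eta$ and apply Theorem 1 again. Letting $N\to\infty$ and then $\eta\to0$ gives $I[\tilde\Psi]\to1$. Since $\langle\mathcal P\rangle\to0$, also $\mathcal C[\tilde\Psi]\to\sigma$.

For the density, note that $q_{\tau_1-\eta N}+\eta\sigma NI=2\eta\sigma N+o(N)$ in this state. In the notation of the SM, Proposition 3 gives

$$\Big\langle\inf_\phi\Big[\frac c\eta(D+P)+\frac{1-C\eta}{\ell^2}+\int\mathbf x^2d\mu\Big]\Big\rangle\le2+o(1).$$

Suppose the bracket is at most 3 and $\eta$ is small. Facts (F1) and (F2) then show that $\mu$ is close to some $Q^2_{\ell,\mathbf z}$. The bracket is then at least $\ell^{-2}+\ell^2+\mathbf z^2$, up to an error vanishing with $\eta$. This quantity has its unique minimum 2 at $\ell=1$, $\mathbf z=0$. Hence $\mu\to Q^2$ in probability, which proves Theorem 2.

# Supplemental Material

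## S1. Zero-range limit and the Townes soliton

*Regularization.* Let $V\ge0$ be smooth, radial, nonincreasing and supported in the unit disc. Put $V_\varepsilon=g_\varepsilon\varepsilon^{-2}V(\cdot/\varepsilon)$. We tune $g_\varepsilon=O(1/|\ln\varepsilon|)$ so that $-\Delta F=V_\varepsilon F$ has a regular solution that is positive for $r\le\varepsilon$ and equals $\ln(a/r)$ for $r\ge\varepsilon$. Here $a=2e^{-\gamma_E}B_2^{-1/2}$ is the scattering length.

For fixed $N$, the operators $H^\varepsilon=-\frac12\sum_i\Delta_i-\sum_{i<k}V_\varepsilon(\mathbf x_i-\mathbf x_k)$ are uniformly bounded below and converge to $H$ in the norm resolvent sense [13]. Consequently, the energy is lower semicontinuous as $\varepsilon\to0$, and every state in the form domain is a limit of states with converging energies. We use three standard consequences.

1. The IMS localization inequality holds: $\sum_jq[\theta_j\Psi]\le q[\Psi]+\frac12\sum_j\||\nabla\theta_j|\Psi\|^2$ for Lipschitz partitions with $\sum_j\theta_j^2=1$.
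2. A lower bound on $H^\varepsilon$ by a function of $X$ that is bounded below passes to $H$. After a cutoff, this also applies to bounds valid in a neighborhood of the support of the state.
3. In a trap, the ground states of $H^\varepsilon$ converge along a subsequence to a ground state of the zero-range problem.

*Stability.* For every normalized $\phi\ge0$ there is a center $\mathbf z$ such that

$$\|\nabla(\phi-Q_{\ell,\mathbf z})\|_2^2+\ell^{-2}\|\phi-Q_{\ell,\mathbf z}\|_2^2\le CD[\phi].\tag{S1}$$

To see this, scale to $\ell=1$. The Gagliardo-Nirenberg stability theorem of Ref. [18], with dimension 2 and exponent 4, gives $\|\phi^2-Q^2\|_2^2\le CD$ after a translation. Furthermore,

$$D+\tfrac{\gamma_c}2\|\phi^2-Q^2\|_2^2=\big\langle\phi,\big(-\tfrac12\Delta-\gamma_cQ^2+\tfrac12\gamma_c\kappa\big)\phi\big\rangle .$$

The operator on the right has the zero-energy ground state $Q$ and a spectral gap. This yields Eq. (S1).

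*Comparison with the particle density.* Put $\mu=N^{-1}\sum_k\delta_{\mathbf x_k}$, $\mu_i=\mu-N^{-1}\delta_{\mathbf x_i}$ and $\lambda=\min(1,\ell)$. Define

$$P[\phi,\mu]=\lambda^{-2}\sup_h\Big|\int h(\mathbf x/\lambda)\,(d\mu-\phi^2d\mathbf x)\Big|^2,\qquad S(\mu)=\iint e^{-|\mathbf x-\mathbf x'|^2}d\mu\,d\mu ,$$

where $\|h\|_{H^1},\|h\|_{C^2}\le1$. The function $S_\ell=S(Q_\ell^2)$ is strictly decreasing. Two facts follow.

**(F1)** Given $s_0>0$, there are $\ell_*,c>0$ such that $P\ge c$ whenever $S(\mu)\ge s_0$ and $\ell\ge\ell_*$. Indeed, some translate of $e^{-\mathbf x^2}$ has $\mu$-integral at least $s_0$, while its $\phi^2$-integral is at most $C/\ell$.

**(F2)** If $\ell\le\ell_*$ and $\lambda^2(D+P)\to0$, then $\mu$, centered at $\mathbf z$ and rescaled by $\ell$, converges weakly to $Q^2$. Indeed, Eq. (S1) gives convergence on smooth, compactly supported test functions, and the limit has unit mass.

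## S2. A lower bound on the Hamiltonian

**Proposition 3.** *Let $\gamma=4\pi N/\ln(1/B_2)$ lie in a fixed compact subset of $(0,\infty)$. Let $0\le\chi_i(\mathbf x)\le K$ be compactly supported functions, which may depend measurably on all positions except $\mathbf x_i$. For large $N$ and sufficiently small $\varepsilon$,*

$$H^\varepsilon\ge\sum_i\chi_i(\mathbf x_i)+\sum_i\inf_\phi\Big\{(1-CN^{-1/3})D[\phi]+cP[\phi,\mu]+\frac{\gamma_c-\gamma-\eta_N}2\!\int\!\phi^4-\!\int\!\chi_i\phi^2\Big\}-CN^{1/3}\ln N .$$

*Here $\eta_N=CN^{-2/3}\ln^3N$, and the infimum is over normalized $\phi\ge0$.*

The proof uses the parameters

$$m=\lceil N^{1/3}\rceil,\qquad s=N^{-1/3},\qquad d=N^{-2/3},\qquad p_0=N^{1/6}.$$

*Step 1: Localization in scale.* Let $r(X)$ be the smallest root-mean-square distance of $m$ particles from a common point. This "distance to a measure" [19] obeys $|\nabla r|\le m^{-1/2}$. Take a dyadic partition $\theta_j(r)$, with $\theta_0$ supported in $r>s$ and $\theta_j$ supported in $2^{-j}s<r<2^{2-j}s$ for $j\ge1$.

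On piece $j$, we measure lengths in units of $2^{-j}$. The IMS error is then at most $C/ms^2\le CN^{1/3}$. Every disc of radius $s$ contains fewer than $m$ particles. For $j\ge1$, some square of a fixed lattice of spacing $s$ contains at least $cm$ particles.

*Step 2: Removal of the short-range singularity.* Let $U_i(\mathbf x)$ be potentials that depend on the positions other than $\mathbf x_i$. Let $\phi_i>0$ and $e_i$ be the ground state and energy of $-\frac12\Delta-U_i$. Suppose $|\nabla\ln\phi_i|\le\Lambda$, with $\Lambda$ independent of $N$. We claim that on each piece

$$H^\varepsilon\ge\sum_i\big[e_i+U_i(\mathbf x_i)\big]-\frac{\gamma'}N\sum_{i<k}u(\mathbf x_i-\mathbf x_k)-CN^2g_\varepsilon d^{-2}.\tag{S2}$$

Here $\gamma'=\gamma+CN^{-2/3}$, and $u$ is a smooth radial probability density of width of order $d$ with $0\le\hat u\le1$. The last term vanishes as $\varepsilon\to0$, uniformly in $j$.

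As in proofs of many-particle Hardy inequalities [20], we start from

$$-\tfrac12\Delta_X\ge-\tfrac12\operatorname{div}Z-\tfrac12|Z|^2,\qquad Z_i=\nabla\ln\phi_i(\mathbf x_i)+\sum_{k\ne i}\mathbf b_{ik}+\mathbf Y_i,$$

where $\mathbf b_{ik}=\mathbf b(\mathbf x_i-\mathbf x_k)$. The terms containing only $\phi_i$ give $e_i+U_i(\mathbf x_i)$.

To define $\mathbf b$, let $u_d$ be the dilation by $d$ of a fixed smooth radial probability density. We take this density to have a nonnegative Fourier transform, to be positive for $r\le1$, and to vanish for $r\ge2$. Put $\zeta(r)=\int_{|\mathbf x|>r}u_d$. Let $\xi$ be a smooth cutoff equal to 1 on $[0,2]$ and 0 beyond 3. With $\beta=1/\ln(a/2d)$ evaluated in the original units, set

$$\mathbf b=\zeta\,\nabla\ln F-3\beta\Lambda\,\xi(r/d)\,\hat{\mathbf x}.$$

The equation for $F$ gives $0\le-rF'\le1$. Hence $|\nabla\ln F|\le\beta/r$ on the support of $\zeta$, on every piece. It also gives $|\mathbf b|\le C\beta/r$ and $|\nabla\mathbf b|\le C\beta/r^2$.

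We use $\Delta\ln F=-V_\varepsilon-|\nabla\ln F|^2$, $\zeta'=-2\pi ru_d$ and $(1-\zeta)V_\varepsilon\le Cg_\varepsilon d^{-2}$. They imply

$$-\operatorname{div}\mathbf b-|\mathbf b|^2-2\Lambda|\mathbf b|-V_\varepsilon\ge-2\pi\beta u_d-C\beta\Lambda d^{-1}\mathbb 1_{r\le3d}-Cg_\varepsilon d^{-2}.\tag{S3}$$

In this estimate, the second part of $\mathbf b$ supplies a term $3\beta\Lambda/r$, which absorbs the singular cross terms. Equation (S3) accounts for all pair terms, including those with $\nabla\ln\phi_i$.

For a triple $\mathsf t$, let $\varrho_{\mathsf t}^2$ be the sum of its three squared distances. Let $\mathcal H=\sum\varrho_{\mathsf t}^{-2}$, summed over the $\mathcal N_3$ triples with $\varrho_{\mathsf t}\le13d$.

The off-diagonal part of $\frac12\sum_i|\sum_k\mathbf b_{ik}|^2$ is a sum over triples. If the pair $(1,2)$ is the closest in its triple, the corresponding term is

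$$\mathbf b_{12}\cdot(\mathbf b_{13}-\mathbf b_{23})+\mathbf b_{13}\cdot\mathbf b_{23}\le C\beta^2\varrho_{\mathsf t}^{-2}.$$

It vanishes for $\varrho_{\mathsf t}>8d$. To dominate these terms, take

$$\mathbf Y=\sum_{\mathsf t}\mathbf Y^{\mathsf t},\qquad\mathbf Y^{\mathsf t}=-\vartheta\,\xi(\varrho_{\mathsf t}/4d)\nabla\ln\varrho_{\mathsf t}.$$

Since $\Delta\ln\varrho_{\mathsf t}=6\varrho_{\mathsf t}^{-2}$, and each particle lies in at most $m^2$ relevant triples,

$$-\tfrac12\operatorname{div}\mathbf Y\ge3\vartheta\mathcal H-C\vartheta d^{-2}\mathcal N_3,\qquad|\mathbf Y|^2\le C\vartheta^2m^2\mathcal H,\qquad\sum_i|\mathbf Y_i|\le C\vartheta d\,\mathcal H .$$

For the remaining cross term, let $\mathsf t'$ be the image of $\mathsf t$ under $i\leftrightarrow k$. Because $\mathbf b$ is odd,

$$\sum_{\mathsf t,i,k}\mathbf Y_i^{\mathsf t}\cdot\mathbf b_{ik}=\tfrac12\sum_{\mathsf t,i,k}(\mathbf Y_i^{\mathsf t}-\mathbf Y_k^{\mathsf t'})\cdot\mathbf b_{ik}.$$

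If $|\mathbf x_i-\mathbf x_k|\le\min(\varrho_{\mathsf t},\varrho_{\mathsf t'})/100$, the bracket is at most $C\vartheta|\mathbf x_i-\mathbf x_k|\varrho_{\mathsf t}^{-2}$. Otherwise, both $\varrho_{\mathsf t}$ and $\varrho_{\mathsf t'}$ are at most $C|\mathbf x_i-\mathbf x_k|$, and we bound the two fields separately. Each $i$ has at most $m$ partners $k$, so the sum is at most $C\vartheta\beta m\mathcal H$ in absolute value.

All terms involving triples are therefore bounded below by

$$\vartheta\mathcal H\big[3-C\beta^2/\vartheta-C\vartheta m^2-C\beta m-C\Lambda d\big]-C\vartheta d^{-2}\mathcal N_3 .$$

We have $\beta=O(1/N)$. If $\vartheta$ is a large multiple of $\beta^2$, the bracket is positive for large $N$. Also, $\mathcal N_3$ is at most $m$ times the number of pairs closer than $13d$.

Together with Eq. (S3), this leaves the pair potential $-2\pi\beta(u_d+CN^{-2/3}u_{13d})$. Normalizing it and using $2\pi N\beta\le\gamma+C/N$ proves Eq. (S2).

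*Step 3: Choice of the potentials.* We treat the other particles as classical sources, in the spirit of Lévy-Leblond [21]. Let $G$ be the positive kernel with $\hat G=p_0^2/(p_0^2+p^2)$, and set

$$U_i=\frac{\gamma'}2(u+u*G)*\mu_i+\delta_Nw_i+\chi_i,\qquad\delta_N=N^{-2/3}\ln^2N .$$

Here $w_i$ is the probability density that is constant on each lattice square and proportional to $e^n-1$, where $n$ counts the particles other than $i$ in that square.

The bound on the number of particles in each disc implies

$$\sup_{\mathbf x}\int_{|\mathbf z|<1}\frac{U_i(\mathbf x+\mathbf z)}{|\mathbf z|}\,d\mathbf z\le C\Big(\frac m{Nd}+\frac m{Ns^2}+\frac{\delta_N}s+K\Big)\le C.\tag{S4}$$

This bound is uniform in the weight given to $u_{13d}$ in $u$, so it does not depend on $\Lambda$.

Each $U_i$ is bounded, nonnegative and nonzero, and it vanishes at infinity. In two dimensions it therefore has a ground state, with $e_i=-\varkappa^2/2<0$. This state obeys

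$$\phi_i=2\Gamma*(U_i\phi_i),\qquad\Gamma=K_0(\varkappa r)/2\pi .$$

Taking suprema and using Eq. (S4) gives $\varkappa\le C$.

The number $\Lambda_i=\|\nabla\ln\phi_i\|_\infty$ is finite by Harnack's inequality and elliptic estimates. If it exceeds 1, differentiate the integral equation and split the integral at $r=1/\Lambda_i$. Outside this radius, $K_1(t)/K_0(t)\le1+1/(2t)$ gives $|\nabla\Gamma|\le(\varkappa+\Lambda_i/2)\Gamma$. Inside, $|\nabla\Gamma|\le1/(2\pi r)$, and $\phi_i$ varies by at most a factor $e$.

Thus $\Lambda_i\le\varkappa+\Lambda_i/2+C$, which verifies the hypothesis of Step 2. It also gives $\|\phi_i\|_\infty\le C$, and hence $\ell\ge c$ for $\phi_i$.

*Step 4: Completing the square.* Define $\|\rho\|_*^2=\langle\rho,u*G*\rho\rangle$. In Eq. (S2), the term $u*\mu_i$ cancels the interaction exactly. Since $(u*G)(0)\le Cp_0^2\ln N$ and $\|\mu_i\|_*\le\|\mu\|_*$,

$$H^\varepsilon\ge\sum_i\Big[e_i+\frac{\gamma'}2\|\mu_i\|_*^2+\delta_Nw_i(\mathbf x_i)+\chi_i(\mathbf x_i)\Big]-CN^{1/3}\ln N .$$

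Write $\phi=\phi_i$ and $J=1-\Delta/2p_0^2$. Then

$$e_i+\frac{\gamma'}2\|\mu_i\|_*^2=T[\phi]+\frac{\gamma'}2\|\mu_i-J\phi^2\|_*^2-\frac{\gamma'}2\|J\phi^2\|_*^2-\int(\delta_Nw_i+\chi_i)\phi^2 .$$

We estimate the terms in turn.

First, the symbol of $GJ^2$ is $1+p^4/[4p_0^2(p_0^2+p^2)]$. With $Q=Q_{\ell,\mathbf z}$, Eq. (S1) and $\|\phi\|_\infty\le C$ give

$$\|J\phi^2\|_*^2-\int\phi^4\le Cp_0^{-4}\|\Delta Q^2\|_2^2+Cp_0^{-2}\|\nabla(\phi^2-Q^2)\|_2^2\le CN^{-2/3}+CN^{-1/3}D[\phi].$$

Second, let $h_\lambda=h(\cdot/\lambda)$ be a test function from the definition of $P$. In the present units $\lambda\ge c$, and the Cauchy-Schwarz inequality gives

$$|\langle u*h_\lambda,\mu_i-J\phi^2\rangle|\le C\lambda\|\mu_i-J\phi^2\|_* .$$

Replacing the left side by $|\langle h_\lambda,\mu-\phi^2\rangle|$ costs $O(N^{-1}+d+p_0^{-2})$. Hence $P\le C\|\mu_i-J\phi^2\|_*^2+CN^{-2/3}$.

Third, the means of $\phi$ over concentric discs of radii $s$ and $N$ differ by at most $C(T\ln N)^{1/2}$. Poincaré's inequality then gives $\int w_i\phi^2\le CT[\phi]\ln N+CN^{-2}$. Since $T=D+\frac{\gamma_c}2\int\phi^4$, this term is absorbed into $\eta_N$ and the coefficient of $D$.

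Summed over $i$, all remaining errors are at most $CN^{1/3}\ln N$ in the units of the piece. This proves the claim for $j=0$.

For $j\ge1$, the largest occupation number of a square is at least $cm\gg\ln N$. Therefore

$$\sum_iw_i(\mathbf x_i)\ge s^{-2}\,\frac{\sum_\square n_\square(e^{n_\square-1}-1)}{\sum_\square(e^{n_\square}-1)}\ge\frac{cm}{s^2}\ge cN .$$

The gain $c\delta_NN=cN^{1/3}\ln^2N$ exceeds the errors. Returning to the original units and summing over $j$ proves Proposition 3.

## S3. Energy at leading order

We prove Proposition 1. Let $\phi$ be normalized and equal to $Q$, or smooth and compactly supported. Put $d_1=N^{-10}$ and $\omega_{ik}=[F(|\mathbf x_i-\mathbf x_k|)/F(d_1)-1]\,\mathbb 1_{|\mathbf x_i-\mathbf x_k|\le d_1}\ge0$. Consider the trial state

$$\Psi=\Big(1+\sum_{i<k}\omega_{ik}\Big)\prod_i\phi(\mathbf x_i).$$

The integrals of $\omega_{ik}$ and $\omega_{ik}^2$ over the relative coordinate are $O(d_1^2)$, and that of $|\nabla\omega_{ik}|$ is $O(d_1)$. Corrections to the norm and to the one-body energy, and kinetic cross terms, therefore total $O(N^5d_1^2)$.

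In the attractive term of each pair, we may drop the correlations of all other pairs. Integration by parts gives

$$\int\big[|\nabla\omega_{12}|^2-V_\varepsilon(1+\omega_{12})^2\big]=-\frac{2\pi}{\ln(a/d_1)} .$$

The weight $\int\phi^2(\mathbf x)\phi^2(\mathbf x+\mathbf r)\,d\mathbf x$ equals $\int\phi^4+O(r^2)$. Letting $\varepsilon\to0$, we obtain

$$E_N\le N\Big(T[\phi]+\frac{\omega^2}2\!\int\!\mathbf x^2\phi^2\Big)-\frac{\pi N(N-1)}{\ln(a/d_1)}\int\phi^4+o(1).\tag{S5}$$

With $\phi=Q$, $\omega=0$ and $\ln(1/B_2)=t_cN-30\ln N$, this gives $B_N\ge1$. With $\ln(1/B_2)=t_cN+CN\eta_N$, Proposition 3 gives $B_N\le CN^{1/3}\ln N$. Together they prove part (a).

Equation (S5) is the upper bound in part (b). For the lower bound, apply Proposition 3 with $\chi_i=(K-\frac12\omega^2\mathbf x^2)_+$. This bounds $\liminf E_N/N$ by the Gross-Pitaevskii minimum in the trap truncated at height $K$. For $\gamma<\gamma_c$, that minimum tends to $\omega e(\gamma)$ as $K\to\infty$. The case $\gamma=0$ follows from monotonicity in $B_2$.

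## S4. Size of the droplet

We prove Proposition 2. Set $\tau=\tau_1$, and let $\Psi_\omega$ be a ground state obtained as in Sec. S1, with energy $E(\omega)$. Probabilities refer to $|\Psi_\omega|^2$.

*Step 1: Dilute configurations are rare.* Fix $1<\ell_1<\ell_2<\ell_3$. Consider a normalized state with $q_{\tau_1}\le0$ that is supported in $S(\mu)\le S_{\ell_2}$. Near this set, (F2) shows that $D+P\ge c\ell^{-2}$ for every $\phi$ with $\ell\le\ell_1$.

Apply Proposition 3 at $\tau_1+\eta N$, with $\eta$ small and fixed. The coupling exceeds $\gamma_c$ by $\eta\gamma_c^2/4\pi+O(\eta^2)+o(1)$. Functions with $\ell\le\ell_1$ then give a nonnegative contribution, so

$$-\eta N\mathcal C\ge q_{\tau_1+\eta N}\ge-\eta N\sigma\ell_1^{-2}(1+C\eta)-o(N).$$

Thus $\mathcal C$ is below $\sigma$ by a fixed amount. Equation (2) gives $q_{\tau_1}\ge-\sigma+2\delta$ for some $\delta>0$, which we may take smaller than $\sigma/2$.

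Now localize $\Psi_\omega$ with a function of $S(\mu)$ that equals 1 below $S_{\ell_3}$ and 0 above $S_{\ell_2}$. Since $|\nabla S|^2\le C/N$, the IMS inequality yields

$$\Pr\big(S(\mu)\le S_{\ell_3}\big)\le C/N\qquad\text{if }E(\omega)\le-\sigma+\delta .\tag{S6}$$

*Step 2: Few atoms evaporate.* Assume the energy condition of Eq. (S6) for $\ell_3=2$. Equation (2) gives $\mathcal C\le e\sigma$. By Proposition 1(a), lowering $\tau_1$ by $CN\eta_N$ makes $\gamma+\eta_N\le\gamma_c$. This raises the energy of $\Psi_\omega$ by at most $CN\eta_N$.

Apply Proposition 3 at this coupling with

$$\chi_i(\mathbf x)=c_0\,\mathbb 1\big[S(\mu_i)\ge S_2/2\big]\ \mathbb 1\big[\mu_i(B(\mathbf x,L))\le1/2\big],$$

where $B(\mathbf x,L)$ is a disc and $L\ge L_0$. The functions $\chi_i$ are first cut off at a large radius, which is then sent to infinity. We claim that each infimum in Proposition 3 is at least $-Ce^{-cL}$ if $c_0$ is small and $L_0$ is large.

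This is clear if $\chi_i=0$, or if $D+P$ exceeds a fixed small constant. Otherwise, (F1) and (F2) give $\ell\le\ell_*$ and $\mu(B(\mathbf z,L/2))\ge3/4$. Then $\chi_i$ vanishes on $B(\mathbf z,L/2)$. Equation (S1) and the exponential decay of $Q$ give $\int\chi_i\phi^2\le Cc_0(D+e^{-cL})$, which proves the claim.

It follows that $\langle\chi_1(\mathbf x_1)\rangle\le C(\eta_N+e^{-cL})$. Put $r=|\mathbf x_1-\mathbf x_2|$. If $r>2L$, one of the disjoint discs around $\mathbf x_1$ and $\mathbf x_2$ holds at most half the particles. Together with Eq. (S6), this gives

$$\Pr(r>2L)\le C(\eta_N+e^{-cL}).\tag{S7}$$

*Step 3: Evaporated atoms stay within the oscillator length.* The density of $\mathbf x_1-\mathbf x_2$, divided by $e^{-\omega r^2/2}$, is nonincreasing in $r$.

To prove this, use the Feynman-Kac formula at finite $\varepsilon$. The ground-state measure is a limit of Gaussian oscillator paths, weighted by products of the factors $\exp[\Delta t\,V_\varepsilon(\mathbf x_i-\mathbf x_k)]$. Such a product is a positive mixture of indicators of symmetric convex sets.

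Conditioning on $\mathbf x_1-\mathbf x_2$ at time zero gives a centered Gaussian plus a shift linear in that vector. Anderson's inequality [22] states that the Gaussian measure of a symmetric convex set does not increase as the shift grows along a ray. This proves the monotonicity, which survives the limits.

Consequently, the mean of $r^2$ conditioned on $r>\omega^{-1/2}$ is at most $3/\omega$. Combining this with Eq. (S7), we obtain

$$\langle r^2\,\mathbb 1_{r>L}\rangle\le Ce^{-cL}+C\eta_N/\omega,\qquad2L_0\le L\le\omega^{-1/2}.\tag{S8}$$

*Step 4: Connecting to free space.* The center of mass separates, so

$$I[\Psi_\omega]=\frac1{N\omega}+\frac{N-1}{2N}\langle r^2\rangle .$$

The energy is concave in $\omega^2$, with $E(0^+)=-\sigma$ and $E'=N\omega I$ almost everywhere. As long as the energy condition of Step 2 holds and $\omega\le\omega_N:=N^{-7/12}$, Eq. (S8) gives $E'\le CN(\omega+\eta_N)$.

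The integral of this bound up to $\omega_N$ is $O(N^{-1/6})$. By continuity, the energy condition persists, and $E(\omega_N)\to-\sigma$.

Take $\Phi_N=\Psi_{\omega_N}$. Then $q_{\tau_1}[\Phi_N]\to-\sigma$, and Eq. (2) forces $\mathcal C[\Phi_N]\to\sigma$.

Proposition 3 with $\chi_i=0$, at the coupling of Step 2, gives $\langle\inf_\phi(D+P)\rangle\to0$. Equation (S6) now applies for every $\ell_3>1$. By (F1) and (F2), with probability tending to one, $\mu$ is close to a soliton density of radius at most $\ell_3+o(1)$. Hence $\limsup\langle\min(r^2,L^2)\rangle\le2$ for each $L$.

Since $\eta_N/\omega_N\to0$, Eq. (S8) removes the cutoff $L$. Finally, $N\omega_N\to\infty$, so $\limsup I[\Phi_N]\le1$. This proves Proposition 2.
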